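\documentclass[oneside,english,reqno]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title[Mirror model]
{Escape in the Lorentz Mirror Model by reversing one ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short finite proof of the inequality of Kozma and Sidoravicius
for the Lorentz mirror model,
\[
\mathbb{P}(0\leftrightarrow Q(n)^c)\ge\frac{1}{2n+1}.
\]
Applied twice, the same argument gives $1/(n+1)$.
\end{abstract}
\maketitle

Fix $0<p\le1$. Independently at each vertex of $\mathbb Z^2$, put a two-sided
mirror along one diagonal with probability $p/2$, along the other with
probability $p/2$, and nothing with probability $1-p$. Light moves along the
edges, turning at mirrors and going straight elsewhere. Thus each vertex sorts
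its four edges into two pairs, and these pairs string the edges together into
loops and doubly infinite paths. In particular, a ray run backwards is a ray,
no ray uses an edge in both directions, and a bounded ray is periodic.

Almost surely all rays are bounded when $p=1$, see \cite[\S 13.3]{G}. For
$p<1$ this is a conjecture, see \cite{Z} for a recent account. Kozma and
Sidoravicius \cite{KS} proved that in any case the probability of travelling
far decays slowly. They pass to an infinite cylinder of odd circumference,
find an infinite path there by counting how often loops cross a cut, average
over rotations, and transfer the estimate to the plane. We know of no other
proof in the literature, though the parity step also appears in
\cite[Appendix A.1]{GH}, as a pairing of the rays entering a finite cylinder.

The proof below follows one excursion of the ray from the origin, inside a
finite box. It needs no second model, no infinite path, no count of crossings
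and no transfer. The idea of combining an odd number of rows with cyclic
symmetry belongs to \cite{KS}. Their argument is already very short, and ours
is a modest simplification of it, not a new mechanism. A different, slightly
longer argument is given in Remark 3.

Write $Q(n)=[-n,n]^2$. The ray leaves the origin eastward (by symmetry the
direction does not matter), and $0\leftrightarrow Q(n)^c$ is the event that it
\emph{escapes}, that is, visits a vertex outside $Q(n)$. This event depends
only on the configuration in $Q(n)$.

\begin{thm*}
For all $0<p\le1$ and all integers $n\ge0$,
\[
\mathbb{P}_p(0\leftrightarrow Q(n)^c)\ge\frac{1}{2n+1}.
\]
\end{thm*}

\begin{proof}
Let $\omega$ be the configuration in $Q(n)$, and shift its rows cyclically:
$\omega_k(x,y)=\omega(x,y+k)$, with $k$ and $y+k$ read modulo $2n+1$. Each of
the $2n+1$ shifts has the law of $\omega$, so it suffices to show that the ray
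always escapes in at least one of them.

Suppose not. In $\omega_k$ the ray is then periodic. Let $\gamma$ be its path
until it first returns to the $y$-axis, say at $(0,h)$. It cannot come back
along its first edge, so $0<|h|\le n$. Reverse $\gamma$ and lower it by $h$.
This path leaves the origin eastward, and the ray in $\omega_{k+h}$, which
also stays in $Q(n)$, follows it step by step, because it finds at $(x,y)$
what $\gamma$ found at $(x,y+h)$. So in $\omega_{k+h}$ the first return is at
$(0,-h)$. Thus $k\mapsto k+h$ splits the $2n+1$ residues into pairs, which is
impossible.
\end{proof}

Remarks
\begin{enumerate}
\item The bound can be almost doubled. Let $n\ge1$. The proof looks at each
ray only until its first return. It therefore shows that, with probability at
least $1/(2n+1)$, the ray escapes \emph{before} returning to column $0$. This
event depends only on columns $1,\dots,n$. By the same argument, with
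probability at least $1/(2n+1)$ the backward ray, sent from $(1,0)$ to the
origin, escapes before returning to column $1$. This event depends only on
columns $-n,\dots,0$. The two events are independent, and neither occurs if
our ray is a loop inside $Q(n)$. Hence
\[
\mathbb{P}_p(0\leftrightarrow Q(n)^c)\ge
1-\Bigl(\frac{2n}{2n+1}\Bigr)^2\ge\frac1{n+1}.
\]

\item It can happen that only one shift lets the ray escape. Leave row $0$
empty, group the other rows into $n$ cyclically adjacent pairs, and in each
pair use four mirrors in columns $0$ and $1$ to send the light around a unit
square. Also, no proof can rest on translation invariance alone. If every
vertex has a mirror and the orientations alternate as on a chessboard, then
every ray goes around a unit square, and a fair choice between the two such
configurations is translation invariant.

\item One reflection can replace the cyclic shifts. Let $n\ge1$, let
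$I=\{-n,\dots,n\}$, and let $e_y$ be the edge from $(0,y)$ to $(1,y)$. Call
$y\in I$ \emph{long} if the trajectory through $e_y$ is not contained in
$(0,y)+Q(n)$. The number $N$ of long points has mean
$(2n+1)\mathbb{P}_p(0\leftrightarrow Q(n)^c)$. Reflecting the half-plane
$x\ge1$, with its mirrors, in the $x$-axis preserves the law. We claim that it
takes $\{N=0\}$ into $\{N\ge2\}$. This gives the theorem, since then
\[
\mathbb E_pN\ge\mathbb P_p(N\ge1)+\mathbb P_p(N\ge2)
\ge\mathbb P_p(N\ge1)+\mathbb P_p(N=0)=1.
\]

So let $N=0$, and cut the trajectories along the line $x=1/2$ into left and
right arcs. Each height in $I$ is an end of one arc of each kind, whose other
end is at distance at most $n$. Let $a$ and $b$ count the right arcs from $I$
to heights above $I$ and below $I$, respectively, and let $c$ count the left
arcs from $I$ to heights above $I$. The remaining points of $I$ are paired by
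right arcs, so $a+b$ is odd.

Joined at the points of $I$, the arcs with an end in $I$ form loops, and
chains with both ends outside $I$. A chain from above $I$ to below $I$ covers
a height of at least $2n+2$, so all its points in $I$ are long. As $N=0$ there
is no such chain, and so the number $a+c$ of chain ends above $I$ is even.
After the reflection this number is $b+c$, which is odd, so now there is such
a chain. Its arcs still change the height by at most $n$ each. It therefore
has at least three arcs and passes through at least two points of $I$, which
proves the claim. The parity of the number of arcs over a point was used
earlier, for matchings on the line, in \cite[\S 4]{HPPS}.
\end{enumerate}

\end{document}
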